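\documentclass[12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\| #1\|_{*}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}_{K}}

\begin{document}

\title{Logarithmic band-centre anomaly in the 1D Anderson model with
hyperuniform disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the localisation length near the band centre of the
one-dimensional Anderson model when the site energies are Gaussian, have small
strength $\sigma$, and have a power spectrum $S(q)$ which vanishes at $q=0$.
For such disorder the known second-order formula gives a zero Lyapunov exponent
at the band centre. We prove that the exponent is asymptotic to
$\sigma^{2}S(\pi)/[4\mu\ln(1/\sigma)]$, with $\mu=\min(\alpha,1)$, if $S(q)$ is
comparable to $|q|^{\alpha}$. If the spectrum fills a window $|q-\pi|<a$, with
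$\pi/a$ not an integer, the same law holds with the integer
$\mu=\lfloor\pi/a\rfloor$ for all but a negligible set of energies around the
band centre. We also obtain the dependence on the energy, the density of
states, and the limit law of the transfer-matrix norm for finite samples.
\end{abstract}

Pacs: 71.23.An, 72.15.Rn, 05.40.-a

\section{Introduction}

In the one-dimensional (1D) Anderson model with weak disorder, the inverse
localisation length $\lambda$ is usually given by the Born approximation. If
the site energies have power spectrum $\sigma^{2}S(q)$, at the energy
$E=2\cos k$ one has $\lambda\simeq\sigma^{2}S(2k)/(8\sin^{2}k)$
\cite{CS95,IK99}. The band centre is an exception. Kappus and
Wegner~\cite{KW81} and Derrida and Gardner~\cite{DG84} showed that, for
uncorrelated disorder, a resonance changes the coefficient of $\sigma^{2}$ at
$E=0$.

The effect of short-ranged correlations on this anomaly was examined by Titov
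and Schomerus~\cite{TS05}. Tessieri, Herrera-Gonz\'alez and
Izrailev~\cite{THI15} derived the phase distribution and the localisation
length near $E=0$ for a general correlator. At the band centre their result is
\begin{equation}
\lambda(0)\simeq\frac{\sigma^{2}}{4}\left\{[S(0)+S(\pi)]
\frac{\mathbf{E}(k_{0})}{\mathbf{K}(k_{0})}-S(0)\right\},\qquad
k_{0}^{2}=\frac{S(\pi)}{S(0)+S(\pi)},
\label{thi}
\end{equation}
where $\mathbf{K}$ and $\mathbf{E}$ are complete elliptic integrals. A rigorous
second-order theory is due to Sadel and Schulz-Baldes~\cite{SSB08}; it requires
strongly mixing disorder and $S(0)>0$.

The anomaly grows as $S(0)/S(\pi)$ decreases, so it is strongest for
\emph{hyperuniform} disorder, defined by $S(0)=0$~\cite{Tor18}. In this case
the right-hand side of Eq.~(\ref{thi}) vanishes and the localisation length is
left undetermined. Titov and Schomerus recognised, for correlations of finite
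range, that this degeneracy is analogous to the Dyson singularity of chains
with random hopping~\cite{Dys53,ER78}. They found that the localisation length
grows logarithmically as the correlator approaches the degenerate one, and they
noted that the underlying chiral symmetry holds only to second order. More
recently, Vanoni \emph{et al.}~\cite{Van25} studied \emph{stealthy} disorder,
for which $S$ vanishes on a whole interval around $q=0$. They classified the
orders at which backscattering is allowed; at the band centre their expansion
gives the Born value.

Here we solve the hyperuniform case for Gaussian disorder. We prove that, for
$|E|$ smaller than $\sigma^{2}$ by any fixed power of $\sigma$,
\begin{equation}
\lambda(E)=\frac{\sigma^{2}S(\pi)\,[1+o(1)]}
{4\ln\left[\sigma^{2}/(|E|+\sigma^{2+\mu})\right]}\qquad(\sigma\to0).
\label{main}
\end{equation}
For spectra comparable to $|q|^{\alpha}$ the exponent is $\mu=\min(\alpha,1)$.
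For spectra which fill the window $|q-\pi|<a$ it is $\mu=\lfloor\pi/a\rfloor$;
in this case the lower bound is proved outside a set of energies whose measure
is below any prescribed power of $\sigma$. The precise statement is given in
Sec.~\ref{final}. Thus the anomaly changes the order of magnitude of $\lambda$,
and its leading term is not determined by $S(0)$ and $S(\pi)$. It can depend on
scattering processes of arbitrarily high order. We make no mixing assumption,
and in the stealthy case the correlator need not be absolutely summable.

Our method reduces the transfer matrix to that of an Ising chain in a random
field. For independent matrices of this type~\cite{DH83}, inverse-logarithmic
laws have been proved when the off-diagonal elements are
positive~\cite{GG21,CGGH25} or produce a rotation in a fixed
direction~\cite{DSS24}. In our problem the matrices are dependent and the
off-diagonal elements have random signs, so the main task is to exclude
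cancellations. We construct a deformation of the disorder which, for a complex
value of its amplitude, makes all contributions positive, while for small real
values it is statistically invisible. Subharmonicity connects the two regimes.
The use of subharmonicity for lower bounds goes back to Herman~\cite{Her83} and
to Sorets and Spencer~\cite{SS91}; see also Bourgain~\cite{Bou09}.

Sec.~\ref{approach} introduces the model and a moving frame for the transfer
matrices. The frame and the deformation are constructed in
Sec.~\ref{couplings}, and Sec.~\ref{ising} treats the resulting Ising chain.
The general results are derived in Sec.~\ref{general} and applied to specific
correlators in Secs.~\ref{power} and~\ref{stealthy}. Sec.~\ref{conclusions}
contains the conclusions.

\section{The transfer-matrix approach}
\label{approach}

\subsection{Definition of the model}

We study the equation
\begin{equation}
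(H\psi)_{n}=\psi_{n+1}+\psi_{n-1}+\varepsilon_{n}\psi_{n}=z\psi_{n},
\qquad z=E+i\eta ,
\label{model}
\end{equation}
where $\varepsilon_{n}$ is a centred stationary Gaussian sequence with
\[
\av{\varepsilon_{n}\varepsilon_{n+l}}=\sigma^{2}\chi(l)
=\sigma^{2}\int_{0}^{2\pi}S(q)e^{iql}\frac{\dd q}{2\pi}.
\]
The power spectrum of Ref.~\cite{THI15} is $W(x)=S(2x)$. The function $S$ is
even, $2\pi$-periodic and independent of $\sigma$. We assume that it is bounded
and continuous at $\pi$, and write $S_{\pi}=S(\pi)$. We consider three cases,
and attach to each an exponent $\mu$ and an integer $p$.
\begin{itemize}
\item[(A)] $C^{-1}|q|^{\alpha}\le S(q)\le C|q|^{\alpha}$ for $|q|\le\pi$, with
$0<\alpha<1$. Here $\mu=\alpha$ and $p=1$.
\item[(B)] The same bounds hold with $\alpha\ge1$. Here $\mu=1$ and $p=2$.
\item[(C)] On $[0,2\pi]$, $S$ vanishes for $|q-\pi|>a$ and has a positive lower
bound on each compact subset of $|q-\pi|<a$. We assume that $0<a<\pi$ and that
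$\pi/a$ is not an integer. Here $\mu=\lfloor\pi/a\rfloor$ and $p=\mu+1$.
\end{itemize}
All limits refer to $\sigma\to0$ unless stated otherwise. The letters $C$ and
$c$ denote positive constants independent of $\sigma$, and
\[
\Lambda=\ln(1/\sigma).
\]

\subsection{The inverse localisation length}

Let $T_{L}(z)$ map $(\psi_{1},\psi_{0})$ to $(\psi_{L+1},\psi_{L})$. The
Lyapunov exponent is $\lambda(z)=\inf_{L}\av{\ln\|T_{L}(z)\|}/L$. For every
real or complex $z$ it is related to the integrated density of states $N$ by
the Thouless formula~\cite{CS83,PF92}
\begin{equation}
\lambda(z)=\int\ln|z-E'|\,\dd N(E').
\label{thouless}
\end{equation}

At complex energies a finite sample determines $\lambda$ with a controlled
error. For $0<\eta\le1/2$, let $\psi^{\pm}$ be the solutions which are square
summable at $\pm\infty$; then
$\av{\ln|\psi^{-}_{n+1}/\psi^{-}_{n}|}=\lambda(z)$~\cite{PF92}. One has
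\[
T_{L}=\mathsf{F}_{L+1}\,\mathrm{diag}
\left(\frac{\psi^{-}_{L+1}}{\psi^{-}_{1}},
\frac{\psi^{+}_{L}}{\psi^{+}_{0}}\right)\mathsf{F}_{1}^{-1},\qquad
\mathsf{F}_{n}=\begin{pmatrix}1&\psi^{+}_{n}/\psi^{+}_{n-1}\\
\psi^{-}_{n-1}/\psi^{-}_{n}&1\end{pmatrix}.
\]
For $k<n$ the ratios $\psi^{+}_{n}/\psi^{+}_{k}$ and
$\psi^{-}_{k}/\psi^{-}_{n}$ are, up to a sign, matrix elements of half-line
resolvents, and are bounded by $1/\eta$. Moreover
$1/\det\mathsf{F}_{n}=1-G(n-1,n)$, where $G=(H-z)^{-1}$. Hence
$\|T_{L}\|\le\eta^{-C}|\psi^{-}_{L+1}/\psi^{-}_{1}|$ with an absolute constant
$C$, and
\begin{equation}
0\le\av{\ln\|T_{L}(z)\|}-L\lambda(z)\le C\ln(1/\eta).
\label{finite}
\end{equation}
The entries of $T_{L}$ are polynomials in $z$ with real zeros, so that
\begin{equation}
\|T_{L}(E)\|\le2\|T_{L}(E+i\eta)\|.
\label{realzeros}
\end{equation}

\subsection{The moving frame}

Let $\psi_{n}=\pm\varphi_{n}$, with signs $+,+,-,-$ for $n=0,1,2,3$ modulo $4$.
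Eq.~(\ref{model}) becomes $\varphi_{n+1}-\varphi_{n-1}=M_{n}\varphi_{n}$, with
$M_{n}=m_{n}+(-1)^{n}z$. The field $m_{n}=(-1)^{n+1}\varepsilon_{n}$ is
stationary and has spectral density $\sigma^{2}S(\pi+q)$. We consider more
generally
\begin{equation}
M_{n}=m_{n}+(-1)^{n}z+s\tilde{h}_{n},
\label{field}
\end{equation}
where $s$ is complex and the real deformation $\tilde{h}$ will be chosen below.
The corresponding transfer matrix $T_{L}(z,s)$ is a polynomial in $s$.

Given two sequences $x^{\pm}_{n}$, define the frame
\[
v^{+}_{n}=\bigl(e^{x^{+}_{n}/2},\,e^{-x^{+}_{n}/2}\bigr),\qquad
v^{-}_{n}=(-1)^{n}\bigl(-e^{x^{-}_{n}/2},\,e^{-x^{-}_{n}/2}\bigr)
\]
and the residuals
\begin{equation}
R^{\pm}_{n}=\pm M_{n}-e^{x^{\pm}_{n}}+e^{-x^{\pm}_{n-1}},\qquad
\rho^{\pm}_{n}=\frac{R^{\pm}_{n}}{e^{x^{+}_{n}}+e^{x^{-}_{n}}}.
\label{residual}
\end{equation}
The step $(\varphi_{n},\varphi_{n-1})\mapsto(\varphi_{n+1},\varphi_{n})$ sends
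$v^{\pm}_{n-1}$ to
\[
e^{(x^{\pm}_{n}+x^{\pm}_{n-1})/2}v^{\pm}_{n}
+(\mp1)^{n+1}(-1)^{n+1}e^{x^{\pm}_{n-1}/2}R^{\pm}_{n}\,(1,0).
\]
Since $(e^{x^{+}_{n}}+e^{x^{-}_{n}})(1,0)=e^{x^{+}_{n}/2}v^{+}_{n}
-(-1)^{n}e^{x^{-}_{n}/2}v^{-}_{n}$, the matrix of this step in the moving frame
is exactly
\begin{equation}
\begin{pmatrix}1&b^{-}_{n}\\ b^{+}_{n}&1\end{pmatrix}
\begin{pmatrix}d^{+}_{n}&0\\0&d^{-}_{n}\end{pmatrix},
\label{step}
\end{equation}
with
\begin{equation}
d^{\pm}_{n}=(1+\rho^{\pm}_{n})e^{(x^{\pm}_{n}+x^{\pm}_{n-1})/2},\qquad
b^{\pm}_{n}=-(-1)^{n}e^{(x^{\mp}_{n}-x^{\pm}_{n})/2}
\frac{\rho^{\pm}_{n}}{1+\rho^{\pm}_{n}}.
\label{db}
\end{equation}
When the $x^{\pm}_{n}$ are small, the change of frame alters $\ln\|T_{L}\|$ by
$O(1)$.

\section{The effective couplings}
\label{couplings}

Fix $K>0$ and consider $J=\lfloor K\Lambda^{2}\rfloor$ consecutive blocks of
$\ell=\lfloor\sigma^{-2}\rfloor$ sites, so that $L=J\ell$. For a sequence
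defined on a block we put
\[
\nm{F}=\max_{I}\,(\ell/|I|)^{1/2}\Bigl|\sum_{n\in I}F_{n}\Bigr|
\le\ell\max_{n}|F_{n}|,
\]
where $I$ runs over the subintervals of the block. An event is called
\emph{overwhelming} if its complement has probability $O(\sigma^{D})$ for every
$D$. We write $F=\tO(A)$ if, for every $\delta>0$, the event that
$|F|\le\sigma^{-\delta}A$ at all sites or in all blocks is overwhelming.

We restrict $z$ and $s$ to the region
\begin{equation}
|s|\le\sigma^{-1/2},\qquad
u\equiv\sigma^{-2}|z|+\sigma^{\mu}|s|\le\sigma^{c_{0}},
\label{region}
\end{equation}
with any fixed $c_{0}>0$. The aim of this section is to choose $x^{\pm}$ and
$\tilde{h}$ so that, for some $0<c\le\min(c_{0},\mu)$, one has
$x^{\pm}=\tO(\sigma^{c})$ and
\begin{equation}
\nm{\ln d^{\pm}\mp m/2}=\tO(\sigma^{c}),\qquad
\nm{b^{\pm}-Z^{\pm}}=\tO(\sigma^{\mu}+\sigma^{c}u),
\label{aim}
\end{equation}
where
\begin{equation}
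Z^{+}=-\tfrac12\left[z+\sigma^{2+\mu}s\right],\qquad
Z^{-}=\tfrac12\left[z-(-1)^{p}\sigma^{2+\mu}s\right].
\label{Z}
\end{equation}
These bounds will follow from bounds on random quantities which do not depend
on $z$ or $s$. They therefore hold simultaneously in the whole
region~(\ref{region}).

We also require that small real $s$ be invisible: for every $\delta>0$,
\begin{equation}
\sup_{-\sigma^{\delta}\le s\le\sigma^{\delta}}
d_{\rm TV}\bigl(m+s\tilde{h},\,m\bigr)\to0,
\label{tv}
\end{equation}
where $d_{\rm TV}$ is the total-variation distance between the laws on the
sites $1,\ldots,L$.

\subsection{Gaussian estimates}

We use three standard properties of Gaussian variables~\cite{Jan97}.

First, every $L^{k}$ norm of a Gaussian polynomial of bounded degree is at most
a constant times its $L^{2}$ norm. By Markov's inequality and a union bound,
such polynomials are $\tO$ of their $L^{2}$ norm. If $F_{n}$ is a centred
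stationary sequence of them, with spectral density at most $A^{2}$, the
variance of $\sum_{I}(\pm1)^{n}F_{n}$ is at most $A^{2}|I|$. Hence
\begin{equation}
\nm{(\pm1)^{n}F_{n}}=\tO(A/\sigma).
\label{sums}
\end{equation}
In particular $\nm{m}=\tO(1)$.

Second, consider a stationary Wick polynomial of degree $k$ with Fourier kernel
$\Phi$, symmetric or not. Its spectral density at $q$ is at most $k!$ times the
integral, over $q_{1}+\cdots+q_{k}=q$ modulo $2\pi$, of $|\Phi|^{2}$ times the
spectral densities of the factors. This has two consequences.
\begin{itemize}
\item[(i)] The Wick product of $k$ jointly stationary Gaussian sequences has
spectral density at most $k!$ times the maximal spectral density of one factor
times the variances of the others.
\item[(ii)] A homogeneous polynomial of degree $k$, with bounded kernel, in
fields of spectral density $O(\sigma^{2})$ has spectral density
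$O(\sigma^{2k})$ once its mean is subtracted. Indeed, each contraction leaves a
bounded kernel multiplied by $\sigma^{2}$.
\end{itemize}

Third, suppose that a deterministic sequence $v$ has finite Cameron--Martin norm
\[
\|v\|_{\rm CM}^{2}=\int_{0}^{2\pi}
\frac{|\hat{v}(q)|^{2}}{\sigma^{2}S(q)}\frac{\dd q}{2\pi}.
\]
Then $\varepsilon=\varepsilon'+gv/\|v\|_{\rm CM}$, where $g$ is a standard
normal variable independent of $\varepsilon'$. Consequently
$d_{\rm TV}(\varepsilon+v,\varepsilon)\le\|v\|_{\rm CM}$. The same holds for
$m$, with $S(\pi+q)$ in place of $S(q)$.

\subsection{Power-law spectra with $\alpha<1$}

For any power-law spectrum, let $\mathcal{G}$ be the filter whose multiplier on
$[0,2\pi]$ is $1/(1+e^{-iq})$ for $|q-\pi|\ge\sigma^{2}$ and zero otherwise. Put
\[
x=\mathcal{G}m,\qquad y_{n}=x_{n}+x_{n-1},\qquad w_{n}=(x_{n}-x_{n-1})/2.
\]
The sequence $y$ is $m$ with the wave numbers $|q-\pi|<\sigma^{2}$ removed.
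Thus $\av{(m-y)^{2}}\le C\sigma^{2}\int_{0}^{\sigma^{2}}q^{\alpha}\dd q$ and
$\av{x^{2}}\le C\sigma^{2}\int_{\sigma^{2}}^{\pi}q^{\alpha-2}\dd q$. In both
cases (A) and (B) this gives
\begin{equation}
m-y=\tO(\sigma^{2+\alpha}),\qquad y=\tO(\sigma),\qquad x,w=\tO(\sigma^{\mu}).
\label{sizes}
\end{equation}

In case (A) we take $x^{\pm}=\pm x$ and
$\tilde{h}_{n}=(-1)^{n}\sigma^{2+\alpha}$. The deformation then replaces $z$
with $z'=z+\sigma^{2+\alpha}s$, and
\[
R^{\pm}=\pm\left[M-2e^{\pm w}\sinh(y/2)\right]
=\pm\left[(-1)^{n}z'+y(1-e^{\pm w})\right]+\tO(\sigma^{2+\alpha}).
\]
In particular $R^{\pm}=\tO(\sigma^{1+\alpha})$. Since $x=w+\tO(\sigma)$,
Eq.~(\ref{db}) gives
\begin{align*}
b^{\pm}&=\mp\tfrac12z'\,[1+\tO(\sigma^{\alpha})]
+(-1)^{n}yF_{\pm}(w)+\tO(\sigma^{2+\alpha}),\\
\ln d^{\pm}&=\pm\tfrac12m+yG_{\pm}(w)+\tO(\sigma^{2+\alpha}+|z'|),
\end{align*}
where $F_{\pm}$ and $G_{\pm}$ are fixed functions, analytic and vanishing at
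the origin. We replace them with Taylor polynomials of degree larger than
$1/\alpha$; the error is $\tO(\sigma^{2+\alpha})$.

By stationarity $\av{y_{n}w_{n}}=0$. Therefore $yw^{j}$ is a combination of the
terms $\av{w^{2}}^{i}:\!yw^{j-2i}\!:$, in all of which $y$ is uncontracted.
Property (i) and Eq.~(\ref{sums}) give
$\nm{(\pm1)^{n}yw^{j}}=\tO(\sigma^{j\alpha})$ for $j\ge1$. The other error
terms are bounded using $\nm{F}\le\ell\max|F|$. This proves Eq.~(\ref{aim}).

On the sample, the deformation shifts $\varepsilon_{n}$ by
$-s\sigma^{2+\alpha}\phi(n/L)$, where $\phi$ is smooth, compactly supported and
equal to $1$ on $[0,1]$. The Fourier transform of $\phi(n/L)$ is bounded by
$CL/(1+L|q|)$ for $|q|\le\pi$. Because $\alpha<1$, the squared Cameron--Martin
norm of the shift is at most $Cs^{2}(\sigma^{2}L)^{1+\alpha}$. Since
$\sigma^{2}L\le K\Lambda^{2}$, Eq.~(\ref{tv}) follows.

\subsection{The resonant term in cases (B) and (C)}

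In case (B) we keep the filter $\mathcal{G}$. In case (C) the spectrum of $m$
lies in $[-a,a]$ and $(p-1)a<\pi$. We then let $\mathcal{G}$ be a real filter
whose multiplier is smooth and equals $1/(1+e^{-iq})$ in a neighbourhood of
$[-(p-1)a,(p-1)a]$.

For a field $F$ define $X[F]=X^{(1)}+\cdots+X^{(p-1)}$ recursively. We set
$X^{(1)}=\mathcal{G}F$. To obtain $X^{(k)}$, we evaluate
\begin{equation}
F_{n}-e^{x_{n}}+e^{-x_{n-1}}
\label{ricc}
\end{equation}
at $x=X^{(1)}+\cdots+X^{(k-1)}$ and apply $\mathcal{G}$ to the part of degree
$k$ in $F$. In case (C), if $F$ has spectrum in $[-a,a]$, this part has
spectrum in $[-ka,ka]$ and is cancelled exactly by
$X^{(k)}_{n}+X^{(k)}_{n-1}$. In case (B) only the linear part is treated, and
it is cancelled except for the wave numbers $|q-\pi|<\sigma^{2}$.

Let $Q_{n}[F]$ be the part of degree $p$ of the expression~(\ref{ricc}) at
$x=X[F]$, and let $\Phi(q_{1},\ldots,q_{p})$ be its symmetric Fourier kernel.
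In case (C), $\Phi$ is smooth. In case (B), $Q[m]=-yw$, and $\Phi$ is smooth
and independent of $\sigma$ near $(\pi/2,\pi/2)$.

Because of the factor $(-1)^{n}$ in $b^{\pm}$, the resonant components of $Q$
are those with total wave number $\pi$. We must check that they do not vanish.
Let $q_{0}=\pi/p$; in case (C) one has $q_{0}<a$. Take
$F_{n}=\gamma e^{iq_{0}n}$ with small $\gamma$, and
\[
\varphi_{n}=\sum_{j=0}^{p-1}c_{j}F_{n}^{j},\qquad
c_{j}=\prod_{k=1}^{j}\frac{1}{2i\sin(kq_{0})}.
\]
Then $\varphi_{n+1}-\varphi_{n-1}-F_{n}\varphi_{n}=-c_{p-1}F_{n}^{p}$. For
$x_{n}=\ln(\varphi_{n+1}/\varphi_{n})$, which is a power series in $F_{n}$, the
expression~(\ref{ricc}) therefore equals $c_{p-1}F_{n}^{p}/\varphi_{n}$. Since
$1+e^{-ikq_{0}}\neq0$ for $k<p$, the terms of $x$ of degree $k<p$ coincide with
the $X^{(k)}$. The term of degree $p$ is proportional to $(-1)^{n}$ and drops
out of $x_{n}+x_{n-1}$. Using $\prod_{k=1}^{p-1}2\sin(k\pi/p)=p$, we obtain
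\begin{equation}
\Phi(q_{0},\ldots,q_{0})=c_{p-1}=\frac{1}{i^{p-1}p}.
\label{amplitude}
\end{equation}

\subsection{The deformation in cases (B) and (C)}

We now use Eq.~(\ref{amplitude}) to generate a uniform coupling by means of a
deformation with wave numbers near $\pm q_{0}$. Write $m=(m'+m'')/\sqrt2$,
where $m'$ and $m''$ are independent copies of $m$. Let $\kappa(q)\ge0$ be a
smooth non-zero function supported in a small fixed neighbourhood of $q_{0}$,
and let $\xi$ be the complex sequence obtained by filtering $m'/\sigma$ with
the multiplier $\kappa$. Define
\begin{equation}
h_{n}=C_{h}\,\sigma^{2}(-1)^{n}\,
\mathrm{Re}\left(i^{p-1}\bar{\xi}_{n}^{\,p-1}\right).
\label{h}
\end{equation}
Since $\pi-(p-1)q_{0}=q_{0}$, the spectrum of $h$ lies near $\pm q_{0}$, where
$S(\pi+q)$ is bounded below.

Denote by $Q'_{n}$ the derivative of $Q_{n}[m+sh]$ at $s=0$. The sequence
$(-1)^{n}Q'_{n}$ is stationary. The support of $\kappa$ is disjoint from its
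mirror image, so $\av{\bar{\xi}_{n}\bar{\xi}_{k}}=0$. In the mean of
$(-1)^{n}Q'_{n}$, each of the $p-1$ factors $\bar{\xi}$ must therefore be
contracted with one of the $p-1$ factors $m$. This mean equals
\[
\frac{C_{h}\,p!\,\sigma^{p+1}}{2^{(p-1)/2}}\,\mathrm{Re}\int i^{p-1}
\Phi\Bigl(q_{1},\ldots,q_{p-1},\pi-\sum_{j}q_{j}\Bigr)
\prod_{j=1}^{p-1}\kappa(q_{j})S(\pi+q_{j})\frac{\dd q_{j}}{2\pi}.
\]
By Eq.~(\ref{amplitude}), the real part of the integral is positive if the
support of $\kappa$ is small enough. We fix the constant $C_{h}$, which does
not depend on $\sigma$, by
\begin{equation}
\av{(-1)^{n}Q'_{n}}=\sigma^{p+1}=\sigma^{2+\mu}.
\label{mean}
\end{equation}

To obtain $\tilde{h}$, we restrict $h$ to the sites $[-L,2L]$ and apply a
smooth even multiplier which equals $1$ near the spectrum of $h$ and is
supported where $S(\pi+q)$ is bounded below. The kernel of this filter decays
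faster than any power, so on the sample $\tilde{h}-h=\tO(\sigma^{D})$ for every
$D$. For fixed $m'$, the deformation is a deterministic shift of $m''$ by
$\sqrt2s\tilde{h}$. Its squared Cameron--Martin norm is at most
$Cs^{2}\sigma^{-2}\sum_{n=-L}^{2L}h_{n}^{2}$, whose mean is at most
$Cs^{2}\sigma^{2}L$. This proves Eq.~(\ref{tv}).

We choose the frame $x^{\pm}=X[\pm(m+sh)]$. In the region~(\ref{region}),
$sh=\tO(\sigma^{3/2})$ and $x^{\pm}=\tO(\sigma)$. The terms of degree larger
than $p$ in the residual are $\tO(\sigma^{p+1})$, and so are the terms of
$Q[m+sh]$ which are at least quadratic in $s$. In case (B) the uncancelled
linear part obeys the same bound, by Eq.~(\ref{sizes}). Hence
\begin{equation}
R^{\pm}_{n}=\pm(-1)^{n}z+(\pm1)^{p}\left(Q_{n}[m]+sQ'_{n}\right)
+\tO(\sigma^{p+1}),
\label{Rexp}
\end{equation}
and Eq.~(\ref{db}) gives
\[
b^{\pm}_{n}=-\tfrac12(-1)^{n}R^{\pm}_{n}+\tO(\sigma^{p+1}+\sigma|z|).
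\]
We apply Eq.~(\ref{sums}), with property (i) in case (B) and property (ii) in
case (C), and find
\[
\nm{(-1)^{n}Q_{n}[m]}=\tO(\sigma^{p-1}),\qquad
\nm{(-1)^{n}Q'_{n}-\sigma^{p+1}}=\tO(\sigma^{p}).
\]
The mean of $Q[m]$ is included in the first bound, because
$\nm{(-1)^{n}}\le1/\sigma$. As $\mu=p-1$, the second estimate in
Eq.~(\ref{aim}) follows.

For the diagonal terms, $\ln(1+\rho^{\pm})=R^{\pm}/2+\tO(\sigma^{3})$. Expanding
the exponentials in Eq.~(\ref{residual}), one obtains
\[
\ln d^{\pm}_{n}=\pm\tfrac12M_{n}
-\tfrac14\left[(x^{\pm}_{n})^{2}-(x^{\pm}_{n-1})^{2}\right]+\tO(\sigma^{3}).
\]
The bracket telescopes and has norm $\tO(\sigma)$. Finally,
$\nm{(-1)^{n}z}\le\sigma$, and $\nm{s\tilde{h}}=\tO(\sigma^{1/2})$ by
Eq.~(\ref{sums}). This completes the proof of Eq.~(\ref{aim}).

\section{The equivalent Ising chain}
\label{ising}

\subsection{The transfer matrix of a block}

We need a discrete form of Young's inequality~\cite{You36}. Let
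$g_{n}=g_{0}+\sum_{k\le n}g'_{k}$ on a block. For scalar or matrix sequences,
\begin{equation}
\nm{F_{n}g_{n-1}}+\nm{F_{n}g_{n}}\le
C\Lambda\,\nm{F}\left(|g_{0}|+\nm{g'}\right).
\label{young}
\end{equation}
To see this, write for $I=(i,j]$
\[
\sum_{n\in I}F_{n}g_{n-1}=\Bigl(\sum_{n\in I}F_{n}\Bigr)g_{i}
+\sum_{k<n;\;k,n\in I}F_{n}g'_{k},
\]
and note that $|g_{i}|\le|g_{0}|+\nm{g'}$. Cut $I$ in two halves. The pairs
with $k$ and $n$ in different halves give a product of two sums, which is at
most $\nm{F}\nm{g'}|I|/\ell$. On repeating the bisection, each of the
$O(\Lambda)$ levels contributes at most this amount. The terms with $k=n$ obey
the same bound, and Eq.~(\ref{young}) follows.

In the $j$-th block, let $Y_{n}$ and $A^{\pm}_{n}$ be the partial sums of $m$
and $\ln d^{\pm}$, counted from the beginning of the block, and let
$\Delta_{j}=Y_{\ell}$. The product of the matrices~(\ref{step}) over the block
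is $\mathsf{B}_{j}=\mathrm{diag}(e^{A^{+}_{\ell}},e^{A^{-}_{\ell}})\,
\mathsf{P}_{\ell}$, where $\mathsf{P}_{0}=1$ and
\[
\mathsf{P}_{n}=(1+\mathsf{b}_{n})\mathsf{P}_{n-1},\qquad
\mathsf{b}_{n}=\begin{pmatrix}0&b^{-}_{n}g^{-}_{n}\\
b^{+}_{n}g^{+}_{n}&0\end{pmatrix},\qquad
g^{\pm}_{n}=e^{\pm(A^{+}_{n}-A^{-}_{n})}.
\]
The $Y_{n}$ are Gaussian with bounded variance, so the event
$\max|Y_{n}|\le\Lambda^{2/3}$ is overwhelming. By Eq.~(\ref{aim}),
$g^{\pm}_{n}=e^{\pm Y_{n}}[1+\tO(\sigma^{c})]=\tO(1)$, and the increments of
$g^{\pm}$ have norm $\tO(1)$. Eq.~(\ref{young}) then gives
\[
\nm{(b^{\pm}-Z^{\pm})g^{\pm}}=\tO(\sigma^{\mu}+\sigma^{c}u),\qquad
\nm{\mathsf{b}}=\tO(\sigma^{\mu}+u).
\]
The increments $\mathsf{P}'_{n}=\mathsf{b}_{n}\mathsf{P}_{n-1}$ satisfy
$\nm{\mathsf{P}'}\le C\Lambda\nm{\mathsf{b}}(1+\nm{\mathsf{P}'})$, so that
$\nm{\mathsf{P}'}\le2C\Lambda\nm{\mathsf{b}}$. One more application of
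Eq.~(\ref{young}) yields
\[
\mathsf{P}_{\ell}-1-\sum_{n}\mathsf{b}_{n}
=\sum_{n}\mathsf{b}_{n}(\mathsf{P}_{n-1}-1)
=\tO\bigl((\sigma^{\mu}+u)^{2}\bigr).
\]
Labelling rows and columns with $\tau,\tau'=\pm1$, we arrive at
\begin{equation}
(\mathsf{B}_{j})_{\tau\tau'}=e^{\tau\Delta_{j}/2}\times
\begin{cases}
1+\tO(\sigma^{c})&\text{if }\tau=\tau',\\
\ell Z^{\tau'}\omega_{j}^{\tau'}+\tO(\sigma^{\mu}+\sigma^{c}u)
&\text{if }\tau\ne\tau'.
\end{cases}
\label{block}
\end{equation}
The weights $\omega^{\pm}_{j}=\ell^{-1}\sum_{n}e^{\pm Y_{n}}$ are positive, and
$|\ln\omega^{\pm}_{j}|\le\Lambda^{2/3}$.

\subsection{Comparison with the ground state}

An entry of $\mathsf{B}_{J}\cdots\mathsf{B}_{1}$ is a sum over spin
configurations in the fields $\Delta_{j}/2$, with a small factor for each flip,
i.e., each change of sign between neighbouring spins. For $\nu>0$ define
\begin{equation}
U(\nu)=\max_{\tau_{1},\ldots,\tau_{J}}\Bigl\{\frac{1}{2\Lambda}
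\sum_{j}\tau_{j}\Delta_{j}-\nu\,\#\text{flips}\Bigr\}.
\label{U}
\end{equation}

Fix $0<\delta<\nu\le\mu$ and suppose that $u\le C\sigma^{\nu}$. With
overwhelming probability each flip carries a factor of modulus at most
$\sigma^{\nu-\delta}\sigma^{\delta/2}$. Since $J=O(\Lambda^{2})$, the diagonal
errors multiply to $1+o(1)$, and the sum of
$\sigma^{(\delta/2)\#\text{flips}}$ over all configurations is at most
$2(1+\sigma^{\delta/2})^{J}=O(1)$. Therefore
\begin{equation}
\ln\|T_{L}(z,s)\|\le\Lambda U(\nu-\delta)+C
\qquad\text{if }u\le C\sigma^{\nu}.
\label{upper}
\end{equation}

Suppose in addition that $\nu<\mu$ and that, for some real $\vartheta$,
\begin{equation}
Z^{\pm}=\tfrac12\sigma^{2+\nu}e^{\pm i\vartheta}\,[1+O(\sigma^{\delta})].
\label{coherent}
\end{equation}
Conjugation with a fixed diagonal unitary matrix removes the phases
$e^{\pm i\vartheta}$. Every entry~(\ref{block}) then equals a positive number
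up to a relative error bounded by a positive power of $\sigma$. The weight of
every configuration is thus positive up to a uniform factor $1+o(1)$, and each
flip costs at most a factor $\sigma^{\nu+\delta}$. Keeping the best
configuration, we obtain with overwhelming probability
\begin{equation}
\ln\|T_{L}(z,s)\|\ge\Lambda U(\nu+\delta)-C.
\label{lower}
\end{equation}

\subsection{The continuum limit}

By Fej\'er's theorem, the variance of $m_{1}+\cdots+m_{n}$ is
$\sigma^{2}n[S_{\pi}+o(1)]$ for $n\to\infty$. It never exceeds
$\sigma^{2}n\sup S$. The Gaussian polygonal path with values
$(\Delta_{1}+\cdots+\Delta_{j})/\Lambda$ at the times $jK/J$ therefore
converges in law to a Brownian motion $B_{t}$ on $[0,K]$, with
$\av{B_{t}^{2}}=S_{\pi}t$. The quantity~(\ref{U}) is the value on this
polygonal path of the functional
\begin{equation}
\cU(\nu)=\sup_{\tau}\Bigl\{\frac12\int_{0}^{K}\tau_{t}\,\dd B_{t}
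-\nu\,\#\text{flips}\Bigr\},
\label{cU}
\end{equation}
where $\tau_{t}=\pm1$ is a step function. This functional is familiar from the
random-field Ising chain~\cite{FLM01}; up to end effects it is one half of the
truncated variation of $B$~\cite{LM13}. We include the short derivation of the
properties that we need.

If the path changes by less than $2\nu$ between two consecutive flips, removing
both improves the configuration. In a uniform neighbourhood of any continuous
path one may therefore bound the number of flips, and the functional is
continuous. Hence $U(\nu)\to\cU(\nu)$ in law, jointly for finitely many $\nu$.
As a maximum of Gaussian variables, $U(\nu)$ has variance at most $K\sup S/4$,
by the Gaussian Poincar\'e inequality. The means therefore converge as well.
Note also that $\cU(\nu)$ is convex and non-increasing in $\nu$.

To compute the mean, let $V=B-\Gamma^{+}+\Gamma^{-}$ be the motion reflected in
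$[-\nu,\nu]$, where $\Gamma^{\pm}$ increases only when $V=\pm\nu$. Put
$\Gamma=\Gamma^{+}_{K}+\Gamma^{-}_{K}$. For every $\tau$,
\[
\frac12\int\tau\,\dd B=\frac12\int\tau\,\dd V
+\frac12\int\tau\,\dd(\Gamma^{+}-\Gamma^{-})
\le\nu(\#\text{flips}+1)+\frac{\Gamma}{2}.
\]
Equality holds up to $4\nu$ if $\tau_{t}$ is the sign of the barrier which $V$
touches next. Thus $\cU(\nu)=\Gamma/2+O(\nu)$. It\^o's formula gives
$\av{V_{K}^{2}}=S_{\pi}K-2\nu\av{\Gamma}$, so that, uniformly in $K$,
\begin{equation}
\av{\cU(\nu)}=\frac{S_{\pi}K}{4\nu}+O(\nu).
\label{meanU}
\end{equation}

\section{Localisation length and density of states near the band centre}
\label{general}

Let $E$ depend on $\sigma$, and consider a sequence $\sigma\to0$ along which
\[
\ln(\sigma^{2}/|E|)/\Lambda\to\beta\in(0,\infty].
\]
The band centre itself corresponds to $\beta=\infty$.

\subsection{Finite samples}

We begin with $\beta\ge\mu$. In the undeformed chain the off-diagonal
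entries~(\ref{block}) then have uncontrolled signs, and we use the parameter
$s$.

Let $P\not\equiv0$ be a polynomial with $|P|\le1$ in the disc $|s|\le r^{2}$,
and let $|s_{*}|=r$. For $r$ larger than an absolute constant,
\begin{equation}
\frac{r}{2}\int_{-1/r}^{1/r}\ln\frac{1}{|P(s)|}\,\dd s
\le9\ln\frac{1}{|P(s_{*})|}.
\label{cartan}
\end{equation}
Indeed, $-\ln|P|$ is the sum of a non-negative harmonic function and of the
Green functions $\ln|(r^{4}-\bar{\zeta}s)/(r^{2}(s-\zeta))|$ of the zeros
$\zeta$ in the disc. It suffices to check the inequality for each term. For the
harmonic part and for $|\zeta|\ge2r$, it follows from Harnack's inequality in
$|s|<2r$. For $|\zeta|<2r$, the Green function is at least $\ln(r/6)$ at
$s_{*}$, while its average over the interval is at most $\ln(2er^{3})$.

Fix a small $\delta>0$ and take $z=E$, $r=\sigma^{-2\delta}$ and
$s_{*}=i^{p}r$. For small $\sigma$ one has $|E|\le\sigma^{2+\mu-\delta}$. In the
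disc $|s|\le r^{2}$, therefore, $u\le2\sigma^{\mu-4\delta}$. At $s_{*}$ the
couplings~(\ref{Z}) have the form~(\ref{coherent}) with $\nu=\mu-2\delta$.
Eqs.~(\ref{upper}) and~(\ref{lower}) give, with overwhelming probability,
\begin{align*}
\max_{|s|\le r^{2}}\ln\|T_{L}(E,s)\|&\le\Lambda U(\mu-5\delta)+C,\\
\ln\|T_{L}(E,s_{*})\|&\ge\Lambda U(\mu-\delta)-C.
\end{align*}
We apply Eq.~(\ref{cartan}) to the entry of $T_{L}$ which is largest at
$s_{*}$, normalised by means of the first bound. The result is
\begin{equation}
\frac{r}{2}\int_{-1/r}^{1/r}
\left|\frac{\ln\|T_{L}(E,s)\|}{\Lambda}-U(\mu-5\delta)\right|\dd s
\le9\left[U(\mu-5\delta)-U(\mu-\delta)\right]+\frac{C}{\Lambda}.
\label{deficit}
\end{equation}
For all $s$ in this integral, Eq.~(\ref{tv}) shows that the laws of
$T_{L}(E,s)$ and $T_{L}(E)$ differ by $o(1)$ in total variation. If $\phi$ is
bounded and has Lipschitz constant $1$, it follows that
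\[
\limsup\left|\Bigl\langle\phi\Bigl(\frac{\ln\|T_{L}(E)\|}{\Lambda}\Bigr)
\Bigr\rangle-\av{\phi(\cU(\mu-5\delta))}\right|
\le9\av{\cU(\mu-5\delta)-\cU(\mu-\delta)}.
\]
The right-hand side vanishes for $\delta\to0$. We conclude that, for samples of
length $L=J\ell\sim K\Lambda^{2}/\sigma^{2}$,
\begin{equation}
\frac{\ln\|T_{L}(E)\|}{\Lambda}\to\cU(\mu)\quad\text{in law}
\qquad(\beta\ge\mu).
\label{law}
\end{equation}
This holds in all three cases, with no exceptional energies, and in particular
at $E=0$.

\subsection{Complex energies and the density of states}

For $\nu>0$ define
\[
f_{E}(\nu)=\frac{4\Lambda}{\sigma^{2}S_{\pi}}\,\lambda(E+i\sigma^{2+\nu}).
\]
By Eq.~(\ref{thouless}), this non-negative function is convex and
non-increasing, with
\begin{equation}
-f_{E}'(\nu)=\frac{4\Lambda^{2}}{\sigma^{2}S_{\pi}}\,n_{E}(\sigma^{2+\nu}),
\qquad
n_{E}(\eta)=\int\frac{\eta^{2}\,\dd N(E')}{(E'-E)^{2}+\eta^{2}}.
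\label{slope}
\end{equation}
We shall show that, for every fixed $\nu>0$,
\begin{equation}
f_{E}(\nu)\to\frac{1}{\min(\nu,\beta,\mu)}.
\label{flimit}
\end{equation}

Let first $\nu<\min(\beta,\mu)$. For $z=E+i\sigma^{2+\nu}$, $s=0$ and small
$\delta$, both Eq.~(\ref{upper}) and Eq.~(\ref{lower}) apply. The event on which
they fail is negligible in averages, because
$0\le\ln\|T_{L}\|\le\sum_{n}\ln(1+|z|+|\varepsilon_{n}|)$ and $U$ is bounded in
$L^{2}$. Hence $\av{\ln\|T_{L}(z)\|}/\Lambda\to\av{\cU(\nu)}$.
Eqs.~(\ref{finite}) and~(\ref{meanU}) show that all limit points of
$f_{E}(\nu)$ equal $1/\nu+O(1/K)$. Since $K$ is arbitrary, Eq.~(\ref{flimit})
holds for these $\nu$. By monotonicity, the upper bound in Eq.~(\ref{flimit})
follows for all $\nu$.

Next let $\beta\ge\mu$ and $\nu\ge\mu$. Eqs.~(\ref{finite})
and~(\ref{realzeros}) give
\[
L\lambda(E+i\sigma^{2+\nu})\ge\av{\ln\|T_{L}(E)\|}-C(2+\nu)\Lambda .
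\]
By Eq.~(\ref{law}), Fatou's lemma and Eq.~(\ref{meanU}),
$\liminf f_{E}(\nu)\ge1/\mu-O(1/K)$. This proves Eq.~(\ref{flimit}) whenever
$\beta\ge\mu$.

In particular $f_{0}(\nu)\to1/\min(\nu,\mu)$. The derivatives of convex
functions converge wherever the limit is differentiable, so $-f_{0}'(\nu)$
tends to $\nu^{-2}$ for $\nu<\mu$ and to zero for $\nu>\mu$. A comparison of
integrands gives
\[
n_{0}(\eta\sigma^{\delta})-2\sigma^{2\delta}n_{0}(\eta)
\le N(\eta)-N(-\eta)\le(1+\sigma^{2\delta})\,n_{0}(\eta\sigma^{-\delta}).
\]
Letting $\sigma\to0$ and then $\delta\to0$, we obtain
\begin{equation}
N(\sigma^{2+\nu})-N(-\sigma^{2+\nu})=\frac{\sigma^{2}S_{\pi}}{4\Lambda^{2}}
\times\begin{cases}\nu^{-2}+o(1)&\text{if }0<\nu<\mu,\\
o(1)&\text{if }\nu>\mu.\end{cases}
\label{dos}
\end{equation}
The states thus follow Dyson's inverse-square logarithmic law down to the
energy $\sigma^{2+\mu+o(1)}$, where the singularity is cut off.

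It remains to prove the lower bound in Eq.~(\ref{flimit}) for $\beta<\mu$. Take
a small $\delta>0$ and put $\eta_{\pm}=\sigma^{2+\beta\mp\delta}$. Outside the
shell $\eta_{-}<|E'|\le\eta_{+}$, the integrand of $n_{E}(\eta_{-})$ is
uniformly $o(1)$ times that of $n_{0}(\eta_{+})$. Inside the shell it is at
most $1$. Eqs.~(\ref{slope}) and~(\ref{dos}) therefore imply
\[
-f_{E}'(\beta+\delta)\le(\beta-\delta)^{-2}-(\beta+\delta)^{-2}+o(1)
\le C\delta+o(1),
\]
with $C$ independent of $\delta$. By convexity the same bound holds for all
$\nu\ge\beta+\delta$. On $[\beta-\delta,\beta+\delta]$, convexity gives
$|f_{E}'|\le f_{E}(\beta/2)/(\beta/2-\delta)\le C$. For fixed $\nu\ge\beta$ we
thus have
\[
\liminf f_{E}(\nu)\ge\frac{1}{\beta-\delta}-C(1+\nu)\delta .
\]
The limit $\delta\to0$ completes the proof of Eq.~(\ref{flimit}).

\subsection{The localisation length}
\label{final}

Since $\lambda(E)\le\lambda(E+i\eta)$, Eq.~(\ref{flimit}) gives the upper bound
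in Eq.~(\ref{main}) at real energies. For the lower bound it is enough to show
that
\begin{equation}
\lambda(E+i\eta)-\lambda(E)=\int_{0}^{\eta}n_{E}(\eta')\frac{\dd\eta'}{\eta'}
\le\sigma^{3}
\label{gap}
\end{equation}
when $\eta$ is a sufficiently large fixed power of $\sigma$.

In cases (A) and (B) we adapt an argument of Elgart, Tautenhahn and
Veseli\'c~\cite{ETV10}. Choose an integer $k\ge1+\alpha/2$. The sequence
$v_{n}=(-1)^{n}\binom{k-1}{n-1}$, supported on $1\le n\le k$, has
$|\hat{v}(q)|=|1-e^{iq}|^{k-1}$ and hence finite Cameron--Martin norm. Thus
$\varepsilon=\varepsilon'+c\sigma gv$, with $g$ standard normal and independent
of $\varepsilon'$.

The restriction of $G$ to the sites $1,\ldots,k$ is the inverse of a
tridiagonal matrix with unit off-diagonal elements. Consequently $1/G(1,k)$ is,
up to a sign, the determinant of this matrix. This is a polynomial of degree
$k$ in $g$, with leading coefficient $(c\sigma)^{k}\prod_{n}v_{n}$. Put
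$\theta=1/(4k+4)$. Factorising the polynomial and using H\"older's inequality,
one finds $\av{|G(1,k)|^{2\theta}}\le C\sigma^{-1/2}$, uniformly in $\eta$. The
same argument applies to $G(1,k+1)$.

Eq.~(\ref{model}) at the sites $k,\ldots,2$ expresses $G(1,1)$ as a linear
combination of these two elements, whose coefficients are polynomials in the
$z-\varepsilon_{n}$. The Cauchy--Schwarz inequality gives
$\av{|G(1,1)|^{\theta}}\le C\sigma^{-1/4}$ for $|z|\le1$. Since
$\eta|G(1,1)|\le1$,
\[
n_{E}(\eta)=\eta\av{\mathrm{Im}\,G(1,1)}
\le\av{(\eta|G(1,1)|)^{\theta}}\le C\sigma^{-1/4}\eta^{\theta},
\]
and Eq.~(\ref{gap}) holds at every energy under consideration.

In case (C) no non-zero finitely supported sequence has finite Cameron--Martin
norm. We use instead the identity
$\int[\lambda(E+i\eta)-\lambda(E)]\,\dd E=\pi\eta$, which follows from
Eq.~(\ref{thouless}). It shows that Eq.~(\ref{gap}) fails only on a set of
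energies of measure at most $\pi\eta/\sigma^{3}$.

Every sequence of energies with $|E|\le\sigma^{2+\beta_{0}}$ has a subsequence
with a limit $\beta\in[\beta_{0},\infty]$, so our conclusions are uniform in
$E$. We have proved the following.

\medskip
\noindent\textbf{Main result.} \emph{Fix $\beta_{0}>0$. In cases (A) and (B),
Eq.~(\ref{main}) holds uniformly for all $|E|\le\sigma^{2+\beta_{0}}$. In case
(C), Eq.~(\ref{main}) holds as an upper bound uniformly for all these energies;
for every fixed $D$, it holds as an equality uniformly outside a set of
energies of Lebesgue measure at most $\sigma^{D}$. Eqs.~(\ref{law})
and~(\ref{dos}) hold in all three cases.}
\medskip

For small $S(0)$, Eq.~(\ref{thi}) behaves as
$\sigma^{2}S_{\pi}/[2\ln(1/S(0))]$. Our result at the band centre thus
corresponds to replacing the vanishing $S(0)$ with $\sigma^{2\mu}$.
Eq.~(\ref{block}) explains this scale: $\sigma^{\mu}$ is the amplitude with
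which the disorder mixes the two components $v^{\pm}$ over $\sigma^{-2}$ sites.

\section{The case of power-law spectra}
\label{power}

The simplest hyperuniform disorder is
$\varepsilon_{n}=\sigma(g_{n}-g_{n-1})/\sqrt2$, with independent standard
normal variables $g_{n}$. It has $\chi(1)=-1/2$ and no correlations at larger
distances. Its spectrum is $S(q)=1-\cos q$, so $\mu=1$ and
\[
\lambda(0)=\frac{\sigma^{2}}{2\ln(1/\sigma)}\,[1+o(1)].
\]
The Born approximation gives $\sigma^{2}/4$, while Eq.~(\ref{thi}) gives zero.
Even for nearest-neighbour correlations, therefore, the error of the
second-order formula can exceed $\sigma^{2+c}$ for every $c>0$.

More generally, one can take $S(q)\propto|\sin(q/2)|^{\alpha}$. For
$0<\alpha<2$ the correlator has a negative tail proportional to
$|l|^{-1-\alpha}$. Relative to the Born value
$\lambda_{\rm B}=\sigma^{2}S_{\pi}/8$, the localisation length at the band
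centre is increased by the factor
\[
\frac{\lambda_{\rm B}}{\lambda(0)}
=\frac{\min(\alpha,1)}{2}\,\ln\frac{1}{\sigma}\,[1+o(1)].
\]
The saturation at $\alpha=1$ marks a change of mechanism. For $\alpha<1$ the
Dyson singularity is cut off by the residual fluctuations of the potential at
wave numbers of order $\sigma^{2}$. For $\alpha>1$ these are weaker than double
scattering with total wave number $\pi$.

\section{The case of stealthy disorder}
\label{stealthy}

Consider the long-ranged correlator
\[
\chi(l)=(-1)^{l}\,\frac{\sin(al)}{al},
\]
whose spectrum equals $\pi/a$ for $|q-\pi|<a$ and vanishes elsewhere. Up to
normalisation this is the disorder of Ref.~\cite{Van25}. Let $\pi/a$ be
non-integer. For $|E|\le\sigma^{2+\lfloor\pi/a\rfloor}$, apart from a fraction
of these energies smaller than any prescribed power of $\sigma$, we obtain
\begin{equation}
\frac{\lambda_{\rm B}}{\lambda(E)}
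=\frac12\left\lfloor\frac{\pi}{a}\right\rfloor
\ln\frac{1}{\sigma}\,[1+o(1)].
\label{stairs}
\end{equation}
The coefficient is a staircase in the width of the window, with steps at
$a=\pi/2,\pi/3,\ldots$ The reason is that $\lfloor\pi/a\rfloor+1$ is the
smallest number of wave numbers in $[-a,a]$ which can add up to $\pi$. Direct
backscattering is allowed for every $a$, but the Born formula nevertheless
fails by an unbounded factor.

The exceptional energies disappear if one adds independent Gaussian white noise
of strength $\sigma^{D}$, with any fixed $D\ge2+\mu$. This term is absorbed in
the error of Eq.~(\ref{Rexp}), and it allows one to prove Eq.~(\ref{gap}) as in
cases (A) and (B), with $k=1$ and $\sigma^{D}$ in place of $\sigma$.
Eq.~(\ref{stairs}) then holds at $E=0$ as well.

\section{Conclusions}
\label{conclusions}

We have obtained the leading behaviour of the localisation length near the band
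centre for hyperuniform Gaussian disorder, where the second-order theory of the
anomaly degenerates. Purely diagonal disorder then produces a Dyson singularity
which extends down to the energy $\sigma^{2+\mu}$. Below this scale the
localisation length exceeds its Born value by the factor
$(\mu/2)\ln(1/\sigma)$. The exponent $\mu$ varies continuously and then
saturates for power-law spectra, while it takes integer values for stealthy
spectra.

The results have some limitations. They concern Gaussian disorder and give no
rate for the relative error $o(1)$. The thresholds at which $\pi/a$ is an
integer are not treated. For strictly stealthy disorder at the single energy
$E=0$, we have proved the finite-sample law~(\ref{law}) and the upper bound on
$\lambda(0)$; the matching lower bound for the infinite chain remains open.

\end{document}
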